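# Relative extreme amenability from one open cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen Van Thé proved that universality of the flow attached to a precompact Fraïssé expansion, relative extreme amenability, and the relative Ramsey property are equivalent. We give a short proof that uses only basic point-set topology. The substantial implication takes one finite open cover and one application of the Ramsey property. We also give direct proofs of his two companion theorems and a counterexample to the question that motivated them.

## 1. The theorem

Let $F$ be a Fraïssé structure: a countably infinite, locally finite, ultrahomogeneous structure in a countable signature, possibly with function symbols. Let $F^*$ be an expansion of $F$ by relations that is also Fraïssé. Put
$$G=\operatorname{Aut}(F),\quad H=\operatorname{Aut}(F^*),\quad \mathcal K=\operatorname{Age}(F),\quad \mathcal K^*=\operatorname{Age}(F^*).$$
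The reduct of $B^*\in\mathcal K^*$ is written $B$, and $[k]=\{1,\dots,k\}$. The pointwise stabilisers $G_A$ of finite substructures $A\subset F$ form a neighbourhood base at the identity of $G$. A *flow* is a nonempty compact Hausdorff space with a continuous $G$-action.

Let $d_R$ be the usual right-invariant metric on $G$. Let $X^*$ be the completion of $G/H$ under $d(gH,g'H)=\inf_{h\in H}d_R(gh,g')$, with $G$ acting on the left. Since $G_A$ contains a ball about the identity,
$$g'\in G_A\,gH\quad\text{whenever } d(gH,g'H)\text{ is small enough in terms of }A. \tag{1}$$
The expansion is *precompact* if $X^*$ is compact or, equivalently, if each member of $\mathcal K$ has finitely many expansions in $\mathcal K^*$ [9]. The flow $X^*$ is *universal* if it maps continuously and equivariantly onto every minimal flow.

Fix $A\in\mathcal K$ and $B^*\in\mathcal K^*$. For embeddings $a,a'\in\operatorname{Emb}(A,B)$, write $a\sim a'$ if they pull $B^*$ back to the same expansion of $A$. An embedding $b:B\to C$ is *good* for a colouring $c$ of $\operatorname{Emb}(A,C)$ if
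$$a\sim a'\ \Longrightarrow\ c(ba)=c(ba').$$

**Theorem A** (Nguyen Van Thé [8, Theorems 1 and 2]). *For a precompact expansion, the following are equivalent.*

**(a)** *The flow $X^*$ is universal.*

**(b)** (Relative extreme amenability.) *Every flow has an $H$-fixed point.*

**(c)** (Relative Ramsey property for embeddings.) *For all $k\ge1$, $A\in\mathcal K$ and $B^*\in\mathcal K^*$, there is $C\in\mathcal K$ such that every colouring $\operatorname{Emb}(A,C)\to[k]$ has a good embedding $B\to C$.*

*Moreover, (c) implies that all members of $\mathcal K^*$ are rigid.*

In [8], rigidity is included in condition (c). The last sentence shows that the two formulations agree.

## 2. Earlier proofs and what is new

The substance of the theorem is (c)⇒(b). When $F^*=F$, this is the main direction of the theorem of Kechris, Pestov and Todorcevic [3]. The earlier proofs I know take one of two routes.

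* **Approximation.** The proof in [8], modelled on [3], first transfers (c) to finite-valued functions on $G$. It passes by approximation to bounded uniformly continuous maps $G\to\mathbb R^p$. It then proves the finite intersection property for sets of almost fixed points, and finishes by separating points with continuous functions. This is the only earlier proof of the relative statement that I know.

* **The greatest ambit.** For $H=G$, there are proofs by Bartošová [1], Zucker [11], Krupiński and Pillay [5], Melleray [6, Chapter 7], and Krupiński, Lee and Moconja [4]. They rely on constructing the greatest ambit and knowing that it is zero-dimensional, so that colourings correspond to clopen sets. The closest to ours is [4, §3.1]. It colours $g$ by recording, for clopen sets $U_i$, whether or not $gU_i$ contains a given point. A fixed point is then obtained from a limit in the Ellis semigroup.

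What is new is the proof of (c)⇒(b) below. We cover a flow that has no $H$-fixed point by open sets, each moved off itself by an element of $H$. The argument then uses only that a point *belongs* to one of these sets, never that it lies outside one. The sets therefore need not be clopen or disjoint, and we can work directly in the given flow. No real-valued functions, approximation, uniform structures, universal flow or limit are needed for this implication.

Moving an open set off itself is a familiar device, for example from Pestov's characterisation of extreme amenability by syndetic sets [10]. The remaining implications are streamlined versions of the arguments in [3, 8].

Section 3 is the entire proof. Sections 4–6 are supplements and are not used in it.

## 3. Proof of Theorem A

Say that an open subset $U$ of a flow is *supported by* a finite substructure $A\subset F$ if $G_AU=U$. In that case $gU$ depends only on $g|_A$, and every larger finite substructure also supports $U$.

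*Supported open sets form a base.* Indeed, if $W$ is a neighbourhood of $y$, continuity of the action gives $A$ and an open $O\ni y$ with $G_AO\subseteq W$. Take $U=G_AO$.

**(c)⇒(b).** Suppose that a flow $Y$ has no $H$-fixed point. Each point is moved by some $h\in H$, so it has a supported neighbourhood $U$ with $U\cap hU=\varnothing$. By compactness,
$$Y=U_1\cup\dots\cup U_k,\qquad U_i\cap h_iU_i=\varnothing,\qquad h_i\in H,$$
where the $U_i$ have a common support $A$. Let $B^*\subset F^*$ be a finite substructure containing $A,h_1A,\dots,h_kA$, and let $C\subset F$ be given by (c).

Fix $y\in Y$, and colour $a\in\operatorname{Emb}(A,C)$ by
$$c(a)=\min\{i: y\in gU_i\},\qquad\text{where } g\in G\text{ is any extension of }a.$$
Extend a good embedding $B\to C$ to some $g\in G$, and put $i=c(g|_A)$. Since $h_i\in H$, we have $h_i|_A\sim \mathrm{id}_A$, so $c(gh_i|_A)=i$ as well. Hence
$$y\in gU_i\cap gh_iU_i=\varnothing,$$
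a contradiction.

**(b)⇒(c).** Suppose that (c) fails for $k$, $A$ and $B^*\subset F^*$. The compact space $[k]^{\operatorname{Emb}(A,F)}$ is a flow under $(gc)(a)=c(g^{-1}a)$. For each finite $C\subset F$, the colourings with no good embedding $B\to C$ form a nonempty closed set, and these sets decrease as $C$ grows. Their intersection, the set of colourings with no good embedding $B\to F$, is therefore nonempty and closed. It is also invariant, so by (b) it contains an $H$-fixed colouring $c$.

If $a\sim a'$, then $a'=ha$ for some $h\in H$ by ultrahomogeneity of $F^*$, so $c(a)=c(a')$. Thus the inclusion $B\to F$ is good for $c$, a contradiction.

**(a)⇒(b).** Every flow contains a minimal flow, onto which $X^*$ maps equivariantly. The image of the point $H\in G/H$ is $H$-fixed.

**(b)⇒(a).** Let $\xi$ be an $H$-fixed point of a minimal flow $Y$. Let $Z$ be the closure of $\{(gH,g\xi):g\in G\}$ in $X^*\times Y$. It is compact and invariant, and it projects onto both factors because both projections are dense. A map between compact Hausdorff spaces with closed graph is continuous, so it suffices to show that $Z$ is a graph.

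Suppose that $(x,y),(x,y')\in Z$ with $y\ne y'$. Take disjoint open sets $U\ni y$ and $U'\ni y'$ with a common support $A$. There are $gH,g'H$ arbitrarily close to $x$ with $g\xi\in U$ and $g'\xi\in U'$. But then (1) gives $g'\xi\in G_Ag\xi\subseteq U$, a contradiction.

**Rigidity.** Let $\sigma$ be an automorphism of $A^*\in\mathcal K^*$. Apply (c) with $B^*=A^*$ and $k=|A|!$. Order $C$ linearly, and colour each embedding $A\to C$ by the order it induces on $A$. If $b$ is good, then $b$ and $b\sigma$ have the same colour. So $\sigma$ preserves a linear order on a finite set, and is the identity. ∎

## 4. Two by-products

The proof of (b)⇔(c) uses neither precompactness nor countability. Taking $F^*=F$, it proves the Kechris–Pestov–Todorcevic theorem.

The proof of (c)⇒(b) compares only embeddings that induce one fixed expansion of $A$. It therefore needs only the following consequence of (c).

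**(c′)** *For all $k\geq 1$ and $A^*,B^*\in\mathcal K^*$, there is $C\in\mathcal K$ such that every $k$-colouring of $\operatorname{Emb}(A,C)$ is constant on $b\circ\operatorname{Emb}(A^*,B^*)$ for some $b\in\operatorname{Emb}(B,C)$.*

Hence **(c′) is equivalent to (c)**. The implication (c)⇒(c′) is [8, Proposition 6], where it is remarked that the converse "does not seem to hold".

## 5. The companion theorems

The *relative Ramsey property for structures* is the variant of (c) in which one colours the copies of $A$ in $C$. An embedding $b:B\to C$ is now good if $b(A_0)$ and $b(A_1)$ have the same colour whenever $B^*$ induces isomorphic structures on the copies $A_0,A_1$ of $A$.

Call $\mathcal E\subseteq\mathcal K^*$ *full* if it is closed under isomorphism and substructures and contains an expansion of every member of $\mathcal K$. We use two standard properties of such a class.

* It has the *Ramsey property* if, for all $k$ and $A^*,B^*\in\mathcal E$, there is $C^*\in\mathcal E$ such that every $k$-colouring of the copies of $A^*$ in $C^*$ has a monochromatic copy of $B^*$.
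* It has the *expansion property* if each $A\in\mathcal K$ has a *witness* $D\in\mathcal K$: every expansion of $A$ in $\mathcal E$ embeds in every expansion of $D$ in $\mathcal E$.

A member of $\mathcal K$ containing a witness is again a witness. Thus, under the expansion property, any finitely many structures have a common witness.

**Theorem B.** *Suppose that the expansion is precompact, the members of $\mathcal K^*$ are rigid, and the relative Ramsey property for structures holds. Then:*

1. *every full class $\mathcal E\subseteq\mathcal K^*$ with the expansion property is a Fraïssé class with the Ramsey property;*
2. *such a class exists.*

Part 1 for $\mathcal E=\mathcal K^*$ gives [8, Theorem 3], and the two parts together give [8, Theorem 4]. The colour count below follows [3, 9], and the amalgamation argument is Nešetřil's [7].

*Proof.* (1) Fix $k$ and $A^*,B^*\in\mathcal E$. Let $t$ be the number of isomorphism types of expansions of $A$ in $\mathcal E$. Choose a common witness $D$ for $A$ and $B$, and an expansion $D^*\in\mathcal E$. Apply the relative Ramsey property to $A$ and $D^*$ with $k+t-1$ colours to obtain $C$. Choose an expansion $C^*\in\mathcal E$.

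Given a $k$-colouring of the copies of $A^*$ in $C^*$, extend it to all copies of $A$ by using one new colour for each of the other $t-1$ types. A good embedding yields a copy $D'$ of $D$ carrying at most $t$ colours. The structure induced by $C^*$ on $D'$ contains all $t$ types. So it carries all $t-1$ new colours, and hence at most one old colour. It also contains a copy of $B^*$, which is therefore monochromatic. This proves the Ramsey property.

Both $A^*$ and $B^*$ embed in $D^*$, so joint embedding holds. For amalgamation, take embeddings $f_j:A^*\to B_j^*$ in $\mathcal E$, for $j=1,2$. Embed both $B_j^*$ in some $B^*\in\mathcal E$, and obtain $C^*$ from the Ramsey property with two colours. Colour a copy of $A^*$ red if it is the image of $e_1f_1$ for some embedding $e_1:B_1^*\to C^*$, and blue otherwise.

A monochromatic copy of $B^*$ contains a copy of $B_1^*$, so it is red. It also contains the image of an embedding $e_2:B_2^*\to C^*$. Thus $e_2f_2$ has the same image as some $e_1f_1$, and rigidity gives $e_1f_1=e_2f_2$.

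(2) By precompactness, the intersection of a chain of full classes is full. Zorn's lemma gives a minimal full class $\mathcal E$. For $A^*\in\mathcal E$, the members of $\mathcal E$ in which $A^*$ does not embed form a proper hereditary subclass, which cannot be full. Hence, for some $D\in\mathcal K$, every expansion of $D$ in $\mathcal E$ contains a copy of $A^*$. Jointly embedding these structures $D$, for the finitely many expansions of $A$ in $\mathcal E$, gives a witness for $A$. ∎

## 6. The motivating question

Kechris, Pestov and Todorcevic [3, p. 174] asked whether universality of $X^*$ is equivalent to the Ramsey property for $\mathcal K^*$ when $F^*$ adds just one linear order to $F$. This is Question 1 of [8]. It is left open there and in [2], and I know of no earlier answer.

**Proposition C.** *There is a Fraïssé expansion $F^*=(F,\lhd)$ by one linear order such that $X^*$ is universal but $\mathcal K^*$ does not have the Ramsey property.*

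*Proof.* Let $F$ be $\mathbb Q^2$ with the lexicographic order and the operation
$$(p,q)\cdot(r,s)=(q,r).$$
Since $(p,q)\cdot(p,q)=(q,p)$, the substructures are exactly the squares $S^2$ with $S\subseteq\mathbb Q$. The idempotents are the points $(p,p)$, and $(p,q)=(p,p)\cdot(q,q)$. So the embeddings $S^2\to F$ are exactly the maps $f\times f$ with $f:S\to\mathbb Q$ strictly increasing.

It follows that $F$ is Fraïssé. Also, a colouring of $\operatorname{Emb}(S^2,T^2)$ is a colouring of the $|S|$-element subsets of $T$. By Ramsey's theorem, (c) holds for every expansion of $F$.

Choose $\chi:\mathbb Q\to\mathbb Z/2\mathbb Z$ with both fibres dense, and put $E=\{(p,q):\chi(p)=\chi(q)\}$. Let $\lhd$ place $E$ before its complement and order each of the two parts lexicographically. With $m=\max(p,q)$, we have
$$(p,q)\notin E\iff (m,m)\lhd(p,q).$$
Hence $f\times f$ preserves $\lhd$ exactly when it preserves $E$ and its complement, that is, when $\chi\circ f-\chi$ is constant. By back-and-forth, each such $f$ with finite domain extends to an increasing bijection of $\mathbb Q$ with the same constant. So $F^*$ is Fraïssé. It is precompact, and $X^*$ is universal by Theorem A.

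The one-point substructures $\{(p,p)\}$ of $F^*$ are all isomorphic. Colour them by $\chi(p)$. If $\chi(p)\ne\chi(q)$, then every copy of $\{p,q\}^2$ in $F^*$ carries both colours. So the Ramsey property fails. ∎

The example uses a function symbol, as [3] and [8] allow. It does not settle the question restricted to relational signatures.

## References

1. D. Bartošová, *Universal minimal flows of groups of automorphisms of uncountable structures*, arXiv:1111.4995.
2. Y. Gutman and L. Nguyen Van Thé, *On relative extreme amenability*, arXiv:1105.6221.
3. A. S. Kechris, V. G. Pestov and S. Todorcevic, *Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups*, Geom. Funct. Anal. 15 (2005), 106–189.
4. K. Krupiński, J. Lee and S. Moconja, *Ramsey theory and topological dynamics of 0-dimensional flows*, arXiv:2609.25132.
5. K. Krupiński and A. Pillay, *On the topological dynamics of automorphism groups: a model-theoretic perspective*, Arch. Math. Logic 62 (2023), 505–529.
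6. J. Melleray, *Some aspects of topological dynamics of Polish groups (with an introduction to descriptive set theory)*, arXiv:2602.23799.
7. J. Nešetřil, *Ramsey classes and homogeneous structures*, Combin. Probab. Comput. 14 (2005), 171–189.
8. L. Nguyen Van Thé, *Universal flows of closed subgroups of $S_\infty$ and relative extreme amenability*, Fields Inst. Commun. 68 (2013), 229–245; arXiv:1201.1472.
9. L. Nguyen Van Thé, *More on the Kechris–Pestov–Todorcevic correspondence: precompact expansions*, arXiv:1201.1270.
10. V. G. Pestov, *On free actions, minimal flows, and a problem by Ellis*, Trans. Amer. Math. Soc. 350 (1998), 4149–4165.
11. A. Zucker, *Topological dynamics of closed subgroups of $S_\infty$*, arXiv:1404.5057.
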